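# The canonical map of an Exel–Laca algebra: existence, pressure, and the dynamics on empty words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bissacot, Díaz-Granados and Raszeja proved that the canonical map Θ of an Exel–Laca algebra $\mathcal O_A$ exists exactly when the shift extends continuously to the generalized Markov shift $X_A$. They assume that $A$ is irreducible and column-finite and that $\mathcal O_A$ is unital. We extend this equivalence to every matrix without zero rows whose shift space has no isolated points. We then prove that, whenever Θ exists, its noncommutative pressure at every diagonal potential equals the topological pressure of the extended shift. In particular, the Voiculescu–Brown entropy of Θ is the maximum of the Gurevich entropy and the entropy on the set of empty words. Finally, we determine exactly which dynamical systems occur on the empty words. It follows that the entropy of Θ equals the Gurevich entropy for every irreducible locally finite graph, but can exceed it by any amount in general.

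## 1. Introduction

### 1.1. Setting

Let $A$ be a 0–1 matrix indexed by $\mathbb N$. Its rows and columns are $R_i=\{j:A(i,j)=1\}$ and $C_j=\{i:A(i,j)=1\}$. Convergence of columns means convergence in $\{0,1\}^{\mathbb N}$. Let $(\Sigma,\sigma)$ be the one-sided Markov shift of $A$, and let $[w]$ be the cylinder of a word $w$.

**Standing assumption.** *$A$ has no zero row, and $\Sigma$ has no isolated point.*

Every irreducible matrix on $\mathbb N$ satisfies this. Indeed, an isolated point would force every row to be a singleton, and the graph would be a finite cycle. Under the assumption, every admissible word has an uncountable cylinder. Hence the *aperiodic* points, meaning those that are not eventually periodic, are dense.

On $H=\ell^2(\Sigma)$ put $T_i\delta_\omega=\delta_{i\omega}$ if $i\omega\in\Sigma$, and $T_i\delta_\omega=0$ otherwise. For a finite word $\mu$, let $T_\mu$ be the corresponding product, with $T_\varnothing=1$. Set
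$$\mathcal O=C^*(T_i:i\in\mathbb N),\qquad \tilde{\mathcal O}=\mathcal O+\mathbb C1 .$$
Every cycle of $A$ has an exit, so $\mathcal O$ is the Exel–Laca algebra $\mathcal O_A$ by the uniqueness theorem [EL, §13]. Our proofs use only these concrete operators.

We identify bounded functions on $\Sigma$ with diagonal operators. For $U\subseteq\mathbb N$, let $P_U(\omega)=1_U(\omega_0)$. Let $\mathcal R$ be the Boolean algebra of subsets of $\mathbb N$ generated by the rows and the finite sets. The relations
$$T_i^*T_j=\delta_{ij}P_{R_i},\qquad T_iT_i^*=P_{\{i\}},\qquad P_UT_i=1_U(i)T_i$$
show that $\tilde{\mathcal O}$ is the closed span of the operators $T_\mu P_UT_\nu^*$ with $U\in\mathcal R$.

The closed span of those with $\mu=\nu$ is a commutative algebra $\tilde{\mathcal D}=C(\tilde X)$, and $\tilde X$ is a compactification of $\Sigma$. The generalized Markov shift $X_A$ is the spectrum of $\mathcal D=\tilde{\mathcal D}\cap\mathcal O$. If $\mathcal O$ is unital then $\tilde X=X_A$. Otherwise $\tilde X=X_A\cup\{\infty\}$. The set $E_A\subseteq\tilde X$ of *empty words* consists of the points at which every $P_{\{i\}}$ vanishes. With this convention it contains $\infty$ in the non-unital case.

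The strongly convergent sum $\theta(y)=\sum_iT_iyT_i^*$ defines a unital completely positive (ucp) map on $B(H)$. It satisfies
$$\theta^k(y)\delta_\omega=T_{\omega_0\cdots\omega_{k-1}}\,y\,\delta_{\sigma^k\omega}.\tag{1}$$
In particular, $\theta(f)=f\circ\sigma$ for diagonal $f$. If $\theta(\tilde{\mathcal O})\subseteq\tilde{\mathcal O}$, the restriction $\Theta=\theta|_{\tilde{\mathcal O}}$ is the *canonical map*.

For a bounded continuous real function $f$ on $\Sigma$, put
$$P_G(f)=\sup_m\Big(h_m(\sigma)+\int f\,dm\Big),\qquad h_G=P_G(0).$$
The supremum is over invariant Borel probability measures on $\Sigma$, and $\sup\varnothing=-\infty$. For irreducible $A$, Gurevich's theorem [Gu] says that $h_G=\limsup_n\frac1n\log A^n(a,a)$ for every letter $a$. For mixing $A$ and $f$ of summable variations, $P_G(f)$ is Sarig's Gurevich pressure [Sa].

We write $ht$ for the Voiculescu–Brown entropy [Vo, Br] and $P_\theta$ for the Kerr–Pinzari pressure [KP]. Both are recalled in §5.

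### 1.2. Previous results

**Existence.** The main theorem of [BDR] assumes that $A$ is irreducible and column-finite and that $\mathcal O$ is unital. It states that the following are equivalent:

- Θ exists;
- $\theta(\mathcal D)\subseteq\mathcal D$;
- $\sigma$ extends continuously to $X_A$;
- the columns of $A$ satisfy a convergence condition, which the authors credit to Exel.

The extended shift is then dual to $\Theta|_{\mathcal D}$. They also show that a continuous extension forces column-finiteness in the irreducible unital case, and they remark on a version for $\tilde{\mathcal O}$.

**Entropy and pressure.** For finite matrices, $ht(\Theta)$ is the entropy of the shift (Boca–Goldstein [BG]), and the analogue holds for pressure [KP]. For infinite matrices, the best results I know are the following.

- Jeong and Park [JP1, JP2, JP3] treated irreducible locally finite graphs. They proved that the entropy of the canonical map lies between $h_G$ and the block entropy of the reversed graph. These two bounds can differ.
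- Michimoto, Nakano, Toyokawa and Yoshida [MNTY] proved $ht(\Theta)=h_G$ when $A$ is mixing, $\mathcal O$ is unital, $\sup_j|C_j|<\infty$, and each row is finite or cofinite. They also require a KMS state and four further conditions, called (AF), (SI), (SD) and (O).

The concluding section of [BDR] asks whether the two entropies always agree when the shift extends, and poses the same question for pressure.

**Empty words.** The systems $(E_A,\sigma)$ constructed in [BDR] are finite permutations, two non-surjective examples, and the inverse dyadic odometer. More general dynamics is left open there.

### 1.3. New results

For $W\in\mathcal R$, let $X_W\subseteq\tilde X$ be the compact open set with indicator function $P_W$.

**Theorem A (existence).** *For each $W\in\mathcal R$ the following are equivalent.*

- (a) $P_W\theta(\tilde{\mathcal O})\subseteq\tilde{\mathcal O}$.
- (b) $P_W\theta(\tilde{\mathcal D})\subseteq\tilde{\mathcal D}$.
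- (c) *The shift on $\Sigma\cap X_W$ extends to a continuous map $X_W\to\tilde X$.*
- (d) *Each $W\cap C_j$ is finite. Moreover, for each $i$ there is $U_i\in\mathcal R$ such that, for all but finitely many $a\in W$, we have $A(i,b)=1_{U_i}(a)$ for every $b\in R_a$.*
- (e) *Each $W\cap C_j$ is finite. Moreover, if $a_n\in W$, $a_n\to\infty$, $b_n\in R_{a_n}$ and $(C_{a_n})$ converges, then $(C_{b_n})$ converges.*

*Call $A$ **extendable** if these conditions hold for $W=\mathbb N$. Then:*

1. *If $\mathcal O$ is non-unital, $\theta(\mathcal O)\subseteq\mathcal O$ holds if and only if $A$ is extendable and $\sigma(\infty)=\infty$.*
2. *$\theta(\mathcal O)$ lies in the multiplier algebra $M(\mathcal O)$ if and only if $\sigma$ extends to a continuous map $X_A\to\tilde X$.*

The case $W=\mathbb N$ contains the main theorem of [BDR]. Theorem A is the easiest of our results. The principal one is the next, which strengthens the duality of [BDR] to an equality of pressures.

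Let $\hat{\mathcal O}$ and $C(\hat X)$ be the smallest $\theta$-invariant C\*-algebras containing $\tilde{\mathcal O}$ and $\tilde{\mathcal D}$, respectively. The shift always extends continuously to $\hat X$. Let $\hat E\subseteq\hat X$ be the set where every $P_{\{i\}}$ vanishes. If $A$ is extendable, then $(\hat{\mathcal O},\hat X,\hat E)=(\tilde{\mathcal O},\tilde X,E_A)$.

**Theorem B (pressure).** *Let $A$ be column-finite. Then $\hat{\mathcal O}$ is exact, $\sigma(\hat E)\subseteq\hat E$, and for every real $f\in C(\hat X)$,*
$$P_{\theta|\hat{\mathcal O}}(f)=P_{\rm top}(\sigma|_{\hat X},f)=\max\{P_G(f),\,P_{\rm top}(\sigma|_{\hat E},f)\}.$$
*In particular, whenever the canonical map exists,*
$$ht(\Theta)=h_{\rm top}(\sigma|_{\tilde X})=\max\{h_G,\ h_{\rm top}(\sigma|_{E_A})\}.$$

**Theorem C (empty words).** *Let $Z$ be a non-empty compact metrizable zero-dimensional space, and let $\tau:Z\to Z$ be continuous. The following are equivalent.*

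- (i) *$(Z,\tau)$ is conjugate to $(E_A,\sigma)$ for some extendable $A$.*
- (ii) *Every point of $Z\setminus\tau(Z)$ is isolated in $Z$.*
- (iii) *For every $h\in(0,\infty]$ there is an irreducible, aperiodic, extendable $A$ such that $\mathcal O_A$ is unital, $h_G=h$, and $(E_A,\sigma)$ is conjugate to $(Z,\tau)$.*

**Corollary D.**

1. *If $A$ is irreducible and extendable and $E_A$ is at most countable, then $ht(\Theta)=h_G$. This applies to every irreducible column-finite matrix each of whose rows is finite or cofinite.*
2. *For every infinite irreducible locally finite graph, the entropy of the canonical map on the graph C\*-algebra equals the Gurevich (loop) entropy.*
3. *For all $0<h\le h'\le\infty$ there is a mixing matrix satisfying all the hypotheses and conditions of the main theorem of [BDR], with $h_G=h$ and $ht(\Theta)=h'$.*

Part 1 gives the theorem of [MNTY] without mixing, unitality, the uniform column bound, the KMS state, or the four further conditions. Part 2 closes the gap between the bounds of Jeong and Park. Part 3 answers the entropy question of [BDR] negatively, and hence also the pressure question. Theorem B supplies the correct formula.

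## 2. Proof of Theorem A

**Lemma 1.**

1. *A bounded continuous function $f$ on $\Sigma$ that belongs to $\tilde{\mathcal O}$ belongs to $\tilde{\mathcal D}$.*
2. *If $p\in\tilde{\mathcal D}$ is a projection, there are $U\in\mathcal R$ and a finite set $F$ such that $p(\omega)=1_U(\omega_0)$ whenever $\omega_0\notin F$.*

*Proof.* (1) Let $y$ be a linear combination of operators $T_\mu P_UT_\nu^*$. Let $d\in\tilde{\mathcal D}$ be the sum of its terms with $\mu=\nu$. If $\mu\ne\nu$ and $\mu\eta=\nu\eta$, then $\eta$ is eventually periodic. So $\langle y\delta_\omega,\delta_\omega\rangle=d(\omega)$ at every aperiodic $\omega$. Thus $|d-f|\le\|y-f\|$ on a dense set, and by continuity everywhere. Now let $y\to f$.

(2) Choose a linear combination $d$ of operators $T_\mu P_UT_\mu^*$ with $\|d-p\|<1/2$. Let $F$ be the set of first letters of the non-empty words $\mu$ that occur in $d$. For $\omega_0\notin F$ we have $d(\omega)=g(\omega_0)$, where $g$ is a linear combination of indicators of sets in $\mathcal R$. Take $U=\{\operatorname{Re}g>1/2\}$. ∎

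**(a)⇒(b).** For $f\in\tilde{\mathcal D}$, the function $P_W\theta(f)$ is continuous on $\Sigma$. Apply Lemma 1(1).

**(b)⇔(c).** Under (b), the map $f\mapsto P_W\theta(f)$ is a unital \*-homomorphism $C(\tilde X)\to C(X_W)$. Its Gelfand dual extends $\sigma$. Under (c), the function $f\circ\sigma$ on $X_W$, extended by zero, is continuous on $\tilde X$. It restricts to $P_W\theta(f)$ on $\Sigma$.

**(b)⇒(d).** Lemma 1(2), applied to $P_W\theta(P_{R_i})$, gives $U_i$.

Now fix $j$. The cylinder $[j]$ has more than one point, so there is a word $w$ with $\varnothing\ne[w]\subsetneq[j]$. The projection $P_W\theta(1_{[w]})\in\tilde{\mathcal D}$ is non-constant on $[a]$ for every $a\in W\cap C_j$. By Lemma 1(2), $W\cap C_j$ is finite.

**(d)⇒(a).** If $\mu\neq\varnothing$, then
$$P_W\theta(T_\mu P_UT_\nu^*)=\sum_{a\in W\cap C_{\mu_0}}T_{a\mu}P_UT_{a\nu}^*\tag{2}$$
is a finite sum, so it lies in $\mathcal O$. The case $\nu\ne\varnothing$ follows by taking adjoints. Formula (2) also gives $P_W\theta(P_{\{j\}})\in\tilde{\mathcal D}$.

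Let $F\subseteq W$ be the finite exceptional set for $i$ in (d). Then
$$P_W\theta(P_{R_i})=P_{(W\cap U_i)\setminus F}+\sum_{a\in F}T_aP_{R_i}T_a^*\in\tilde{\mathcal D}.$$
The map $U\mapsto P_W\theta(P_U)$ is a Boolean homomorphism into the diagonal projections below $P_W$. Hence $P_W\theta(P_U)\in\tilde{\mathcal D}$ for every $U\in\mathcal R$. This proves (a).

**(d)⇒(e).** If $a_n\to\infty$ and $(C_{a_n})$ converges, then $1_U(a_n)$ converges when $U$ is a row or a finite set, and hence for all $U\in\mathcal R$. For large $n$ we have $A(i,b_n)=1_{U_i}(a_n)$. So $(C_{b_n})$ converges.

**(e)⇒(d).** Fix $i$. Write $a\sim_m a'$ if $C_a$ and $C_{a'}$ agree on $\{1,\dots,m\}$. This relation has finitely many classes, all in $\mathcal R$.

Suppose that for every $m$ there are $a_m\sim_m a_m'$ in $W\cap(m,\infty)$, with successors $b_m\in R_{a_m}$ and $b'_m\in R_{a'_m}$ such that $A(i,b_m)\ne A(i,b'_m)$. Pass to a subsequence on which $(C_{a_m})$ converges, and interleave the pairs $(a_m,b_m)$ and $(a'_m,b'_m)$. The resulting sequence contradicts (e).

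So there is an $m$ such that, for $a\in W\cap(m,\infty)$ and $b\in R_a$, the value $A(i,b)$ depends only on the $\sim_m$-class of $a$. Let $U_i$ be the union of the classes with value 1.

**Assertion 1.** Suppose $\theta(\mathcal O)\subseteq\mathcal O$. Since $\theta(1)=1$, the matrix is extendable. Also $\theta(\mathcal D)\subseteq\tilde{\mathcal D}\cap\mathcal O=\mathcal D$, which is equivalent to $\sigma(\infty)=\infty$.

Conversely, $\mathcal O$ is the closed span of $\mathcal D$ and the operators $T_\mu P_UT_\nu^*$ with $\mu$ or $\nu$ non-empty. If $A$ is extendable and $\sigma(\infty)=\infty$, then $\theta(\mathcal D)\subseteq\mathcal D$. Formula (2) handles the other operators.

**Assertion 2.** The algebra $\mathcal O$ acts non-degenerately, so $M(\mathcal O)$ is its idealizer in $B(H)$. The sets $X_W$ with $W=R_k$ or $W=\{k\}$, for $k\in\mathbb N$, have union $X_A$. Continuous extensions agree on overlaps because $\Sigma$ is dense. Thus $\sigma$ extends to $X_A$ exactly when (a) holds for all these $W$.

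If $\theta(\mathcal O)\subseteq M(\mathcal O)$, then (a) holds for these $W$ because $P_W\in\mathcal O$. Conversely, suppose (a) holds for them, and let $y\in\mathcal O$. Then
$$T_k\theta(y)=T_kP_{R_k}\theta(y)\in\mathcal O,\qquad T_k^*\theta(y)=T_k^*P_{\{k\}}\theta(y)\in\mathcal O .$$
Hence $\mathcal O\,\theta(\mathcal O)\subseteq\mathcal O$. Taking adjoints finishes the proof. ∎

## 3. The invariant compactification

In §§3–5, $A$ is column-finite.

Let $K$ be the Stone space of the countable Boolean algebra $\mathcal R$. It is compact and metrizable, and it contains $\mathbb N$ as a dense set of isolated points. Its clopen sets are the closures $\overline U$ of the sets $U\in\mathcal R$. The remainder $E=K\setminus\mathbb N$ is the Stone space of $\mathcal R$ modulo finite sets.

For a finite sequence $\mathbf U=(U_0,\dots,U_r)$ in $\mathcal R$, put $P_{\mathbf U}=\prod_j\theta^j(P_{U_j})$. This is the indicator of $\{\omega:\omega_j\in U_j\text{ for all }j\le r\}$.

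The closed span of the $P_{\mathbf U}$ is a $\theta$-invariant C\*-algebra containing $\tilde{\mathcal D}$, and it is contained in every such algebra. So it equals $C(\hat X)$. By the Stone–Weierstrass theorem, $\hat X$ is the closure of $\Sigma$ in $K^{\mathbb N_0}$, and $\sigma$ acts on it as the left shift. Also $\hat E=\{x\in\hat X:x_0\in E\}$.

Call the operators $T_\mu P_{\mathbf U}T_\nu^*$ *monomials*. Their closed span is a C\*-algebra, by the relations of §1.1 and the identity
$$P_{\mathbf U}T_i=1_{U_0}(i)\,T_iP_{(U_1,\dots,U_r)}.$$
As in (2), column-finiteness shows that $\theta$ sends each monomial to a finite sum of monomials. Therefore $\hat{\mathcal O}$ is the closed span of the monomials.

**Lemma 2.**

1. *$\sigma(\hat E)\subseteq\hat E$, and $\hat X\setminus\Sigma=\bigcup_{k\ge0}\sigma^{-k}\hat E$.*
2. *If $A$ is extendable, then $x\mapsto x_0$ is a homeomorphism $E_A\to E$. Under this identification, if $a_n\in\mathbb N$, $a_n\to e\in E$ and $b_n\in R_{a_n}$, then $b_n\to\sigma(e)$ in $K$.*

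*Proof.* (1) Let $x\in\hat X$ with $x_{k+1}=j\in\mathbb N$. The point $j$ is isolated in $K$, and the finite set $C_j$ is closed. Approximating $x$ by points of $\Sigma$ therefore gives $x_k\in C_j$. So $x_k\in E$ implies $x_{k+1}\in E$. It also follows that a point of $\hat X$ with all coordinates in $\mathbb N$ lies in $\Sigma$.

(2) On $E_A$, every $T_\mu P_UT_\mu^*$ with $\mu\neq\varnothing$ vanishes. The values of the remaining generators $P_U$ are determined by $x_0$. So the map is injective.

Given $a_n\to e$ and $b_n\in R_{a_n}$, choose $\omega^n\in[a_nb_n]$. Every limit point $x$ of $(\omega^n)$ has $x_0=e$. This proves surjectivity, and it shows that $\omega^n$ converges to the unique such $x$. Hence $b_n=(\sigma\omega^n)_0\to(\sigma x)_0$. Finally, a continuous bijection of compact Hausdorff spaces is a homeomorphism. ∎

## 4. Finite-dimensional approximation

This section contains the main step. As in [BG], we cut a path into a finite word and a tail. We then average over the position of the cut, in the Følner manner familiar from crossed products [Vo, Br].

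The difficulty is that there are infinitely many words of each length. The new ingredient is to index the matrices by *colourings* of words with finitely many colours. The information that the colouring forgets is preserved by all the operators being approximated, so it contributes only multiplicity.

Below, Tr is the trace that takes the value 1 on each minimal projection.

**Proposition 3.** *Let $\Omega$ be a finite set of monomials $x=T_\mu P_{\mathbf U}T_\nu^*$, with all $\mu,\nu,\mathbf U$ of length at most $L$. There is a finite partition $\Lambda\subseteq\mathcal R$ of $\mathbb N$ with the following property.*

*For all integers $n\ge1$ and $M>L$, there are a finite-dimensional C\*-algebra $B$ and ucp maps $\varphi:B(H)\to B$ and $\psi:B\to B(H)$ such that*
$$\psi\varphi(\theta^k(x))=\Big(1-\frac{\big||\mu|-|\nu|\big|}{M}\Big)\theta^k(x)\qquad(x\in\Omega,\ 0\le k<n).\tag{3}$$
*Moreover, for every bounded real function $g$ on $\Sigma$,*
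$$\operatorname{Tr}e^{\varphi(g)}\le M|\Lambda|^{2L+M}\sum_{u\in\Lambda^n,\ \langle u\rangle\neq\varnothing}\ \sup_{\langle u\rangle}e^{g},\tag{4}$$
*where $\langle u\rangle=\{\omega\in\Sigma:\omega_j\in u_j\text{ for all }j<n\}$.*

*Proof.* Regard $\Omega$ as a set of triples $(\mu,\mathbf U,\nu)$. Enlarge it so that it is closed under $x\mapsto x^*=(\nu,\mathbf U,\mu)$.

**Step 1: colours and skeletons.** Let $F$ be the set of letters occurring in the words $\mu,\nu$ of $\Omega$. The set
$$F'=F\cup\bigcup_{b\in F}C_b$$
is finite, by column-finiteness. Consider the finite Boolean algebra generated by the sets $\{a\}$ and $R_a$ for $a\in F'$, together with all entries of the sequences $\mathbf U$. Let $\Lambda$ be its set of atoms.

The *colour* $c(a)$ of a letter $a$ is the atom containing it. We apply $c$ to words letter by letter. Then:
$$\text{if }a\in F'\text{ or }b\in F,\text{ then }A(a,b)\text{ is determined by }c(a)\text{ and }c(b).\tag{5}$$
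Indeed, if $a\in F'$, then $c(a)=\{a\}$ and $R_a$ is a union of colours. If $a\notin F'$ and $b\in F$, then $A(a,b)=0$.

The *skeleton* $s(w)$ of a finite word $w$ is obtained by deleting all its letters that lie in $F$. The word $c(w)$ records the positions and values of the deleted letters. Therefore
$$w\text{ is determined by the pair }(c(w),s(w)).\tag{6}$$

**Step 2: moves.** Put $N=n+2L$. Let $x=(\mu,\mathbf U,\nu)\in\Omega$ and $0\le k<n$. Define a partial map $\gamma=\gamma_{x,k}$, called a *move*, on finite or infinite admissible words of length at least $N$, by
$$\gamma(p\nu q)=p\mu q.$$
It is defined when $|p|=k$, $q_j\in U_j$ for each entry $U_j$ of $\mathbf U$, and $p\mu q$ is admissible. Note that $|q|>L$. Moves have three properties.

- **(M1)** For $\omega\in\Sigma$, we have $\theta^k(x)\delta_\omega=\delta_{\gamma\omega}$ if $\gamma\omega$ is defined. Otherwise $\theta^k(x)\delta_\omega=0$.
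- **(M2)** On finite words, $\gamma$ preserves the skeleton and the last letter. If $|w|\ge N$ and $wt\in\Sigma$, then $\gamma(wt)$ is defined exactly when $\gamma(w)$ is, and then $\gamma(wt)=\gamma(w)t$.
- **(M3)** Let $w,w'$ be finite admissible words with $c(w)=c(w')$. If $\gamma w$ is defined, then so is $\gamma w'$, and $c(\gamma w)=c(\gamma w')$.

Property (M1) follows from (1). Property (M2) holds because $\mu$ and $\nu$ are words over $F$ and $|q|>L$.

For (M3), write $w=p\nu q$. The letters of $\nu$ have singleton colours, so $w'=p'\nu q'$ with $c(p')=c(p)$ and $c(q')=c(q)$. The condition involving $\mathbf U$ depends only on colours. It remains to check the new transitions in $p'\mu q'$. There are three cases.

- If $\mu\ne\varnothing$, every new transition has an endpoint in $F$, and (5) applies.
- If $\mu=\varnothing$ and both $p$ and $\nu$ are non-empty, there is one new transition. In $p\mu q$ it starts at the last letter of $p$. That letter lies in $C_{\nu_0}\subseteq F'$, and (5) applies.
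- Otherwise there is no new transition.

This proves (M3).

**Step 3: the map $\varphi$.** Let $\mathcal W$ be the set of admissible words $w$ with $N\le|w|<N+M$. The set $\mathcal L=c(\mathcal W)$ is finite.

Restrict each move to those $w\in\mathcal W$ whose image lies in $\mathcal W$. This gives a partial bijection of $\mathcal W$, and the inverse of $\gamma_{x,k}$ is $\gamma_{x^*,k}$. By (M3), $\gamma$ induces a partial bijection $\bar\gamma$ of $\mathcal L$. For $w\in\mathcal W$, the element $\bar\gamma(c(w))$ is defined exactly when $\gamma w$ is defined and lies in $\mathcal W$. In that case it equals $c(\gamma w)$.

Let $\pi_\gamma\in B(\ell^2\mathcal L)$ be the partial permutation matrix of $\bar\gamma$. Let $\Delta$ range over the orbits of $\mathcal L$ under all the maps $\bar\gamma$, and put
$$B=\bigoplus_\Delta B(\ell^2\Delta)\subseteq B(\ell^2\mathcal L).$$
Each $\pi_\gamma$ lies in $B$.

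For each $\Delta$, choose an orbit $\Gamma\subseteq\mathcal W$ of the restricted moves such that $c(\Gamma)$ meets $\Delta$. By (M3), moves both project and lift along $c$, so $c(\Gamma)=\Delta$. The skeleton is constant on $\Gamma$, so $c$ is injective on $\Gamma$ by (6). For $u\in\Delta$, let $w_u$ be the word in $\Gamma$ with colour $u$.

All words in $\Gamma$ have the same last letter $a$. Choose an aperiodic $t\in\Sigma$ with $t_0\in R_a$, and put $\omega^u=w_ut$ for $u\in\Delta$. Since $t$ is aperiodic, $wt=w't$ implies $w=w'$ for finite words $w,w'$. Hence $J_\Delta\delta_u=\delta_{\omega^u}$ defines an isometry $J_\Delta:\ell^2\Delta\to H$. Define the ucp map
$$\varphi(y)=\bigoplus_\Delta J_\Delta^*\,y\,J_\Delta .$$

For $u,v\in\Delta$, property (M2), the aperiodicity of $t$ and the injectivity of $c|_\Gamma$ give
$$\gamma\omega^u=\omega^v\iff\gamma w_u=w_v\iff\bar\gamma u=v.$$
By (M1), therefore,
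$$\varphi(\theta^k(x))=\pi_{\gamma_{x,k}}.\tag{7}$$

For a bounded real function $g$, the matrix $\varphi(g)$ is diagonal with entries $g(\omega^u)$, $u\in\mathcal L$. The colour sequence of $\omega^u$ begins with $u$. Each element of $\Lambda^n$ has at most $M|\Lambda|^{2L+M}$ extensions in $\mathcal L$. This proves (4).

**Step 4: the map $\psi$.** Let $\mathcal S$ be the set of pairs consisting of a finite word and a point of $\Sigma$. Each $\omega\in\Sigma$ has exactly $M$ factorizations $\omega=wt$ with $w\in\mathcal W$. Define
$$V:H\to\ell^2\mathcal L\otimes\ell^2\mathcal S,\qquad V\delta_\omega=\frac1{\sqrt M}\sum_{\omega=wt,\ w\in\mathcal W}\delta_{c(w)}\otimes\delta_{(s(w),\,t)} .$$
By (6), the triple $(c(w),s(w),t)$ determines both $w$ and $\omega$. So $V$ is an isometry, and $\psi(b)=V^*(b\otimes1)V$ is ucp.

Let $\gamma=\gamma_{x,k}$. The number $M\langle\psi(\pi_\gamma)\delta_\omega,\delta_{\omega'}\rangle$ counts the pairs of factorizations $\omega=wt$ and $\omega'=w't$, with the same tail $t$, such that
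$$w,w'\in\mathcal W,\qquad\bar\gamma(c(w))=c(w'),\qquad s(w)=s(w').$$
By (M2), (M3) and (6), the last two conditions together say exactly that $\gamma w=w'$.

By (M2), the count is therefore zero unless $\gamma\omega=\omega'$. If $\gamma\omega=\omega'$, it is the number of integers $m$ such that both $m$ and $m+|\mu|-|\nu|$ lie in $[N,N+M)$. That number is $M-\big||\mu|-|\nu|\big|$. Together with (M1) and (7), this proves (3). ∎

## 5. Proof of Theorem B

We recall the definition of pressure from [KP, §2]. Let $\mathcal A\subseteq B(H)$ be a unital, exact, $\theta$-invariant C\*-algebra. For self-adjoint $f\in\mathcal A$, put $S_nf=\sum_{k<n}\theta^k(f)$. For a finite set $\Omega\subseteq\mathcal A$ and $\delta>0$, let
$$Q_n(f,\Omega,\delta)=\inf\operatorname{Tr}e^{\varphi(S_nf)}.$$
The infimum is over finite-dimensional C\*-algebras $B$ and ucp maps $\varphi:\mathcal A\to B$ and $\psi:B\to B(H)$ such that $\|\psi\varphi(\theta^kx)-\theta^kx\|<\delta$ for all $x\in\Omega$ and $0\le k<n$. Then
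$$P_{\theta|\mathcal A}(f)=\sup_{\Omega,\delta}\ \limsup_n\frac1n\log Q_n(f,\Omega,\delta),\qquad ht(\theta|_{\mathcal A})=P_{\theta|\mathcal A}(0).$$

We use three facts from [KP, Propositions 3.3, 3.4 and 3.6].

- **(K1)** Pressure does not increase on passing to an invariant C\*-subalgebra containing $f$.
- **(K2)** It suffices to let $\Omega$ range over an increasing net of finite sets whose union has dense span.
- **(K3)** For a continuous self-map of a compact metric space $X$, the pressure of the induced endomorphism of $C(X)$ is the classical topological pressure.

**Exactness.** Apply Proposition 3 with $n=1$ and $M\to\infty$. It shows that the inclusion $\hat{\mathcal O}\to B(H)$ is a point-norm limit of ucp maps factoring through finite-dimensional algebras. So $\hat{\mathcal O}$ is nuclearly embeddable, hence exact.

**Lower bound.** By (K1) and (K3), $P_{\theta|\hat{\mathcal O}}(f)\ge P_{\rm top}(\sigma|_{\hat X},f)$.

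**Upper bound.** By (K2), it suffices to consider a finite set $\Omega$ of monomials. Fix $\delta>0$. Take $L$ and $\Lambda$ from Proposition 3, and choose $M>\max\{L,L/\delta\}$. Monomials have norm at most 1. So (3) and (4) give, for every $n$,
$$Q_n(f,\Omega,\delta)\le M|\Lambda|^{2L+M}\sum_{u\in\Lambda^n,\ \langle u\rangle\ne\varnothing}\ \sup_{\langle u\rangle}e^{S_nf}.\tag{8}$$
The factor in front of the sum does not depend on $n$.

Fix a metric on $\hat X$. The sets $\{x\in\hat X:x_0\in\overline U\}$, for $U\in\Lambda$, form a finite clopen partition. So their mutual distances exceed some $\varepsilon>0$. Choosing one point from each non-empty $\langle u\rangle$ therefore gives an $(n,\varepsilon)$-separated set.

It follows that the sum in (8) is at most
$$\sup\Big\{\sum_{x\in Y}e^{S_nf(x)}:\ Y\subseteq\hat X\text{ is }(n,\varepsilon)\text{-separated}\Big\}.$$
The upper exponential growth rate of this quantity is at most $P_{\rm top}(\sigma|_{\hat X},f)$ [Wa, §9.1]. This proves the first equality of Theorem B.

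**The second equality.** By the variational principle [Wa, §9.3], $P_{\rm top}(\sigma|_{\hat X},f)$ is the supremum of $h_m(\sigma)+\int f\,dm$ over invariant probability measures $m$ on $\hat X$. Ergodic measures give the same supremum.

Let $m$ be ergodic. By Lemma 2(1), $\hat E$ is forward invariant, and the sets $\sigma^{-k}\hat E$ increase to $\hat X\setminus\Sigma$. They all have the same measure, so
$$m(\hat X\setminus\Sigma)=m(\hat E)\in\{0,1\}.$$
Thus $m$ is carried by $\Sigma$ or by $\hat E$. Conversely, every invariant measure on $\Sigma$ or on $\hat E$ is an invariant measure on $\hat X$. The variational principle on the compact set $\hat E$ now gives the second equality. (For related comparisons between a Markov shift and its compactifications, see [Gu, IT].)

Finally, if Θ exists, then $A$ is extendable, and so column-finite, by Theorem A. Taking $f=0$ gives the entropy formula. ∎

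## 6. Proof of Theorem C

The implication (iii)⇒(i) is immediate.

### (i)⇒(ii)

Identify $E_A$ with $E$ by Lemma 2(2), and let $e\in E\setminus\sigma(E)$. Since $\sigma(E)$ is compact, there is $U\in\mathcal R$ with $e\in\overline U$ and $\overline U\cap\sigma(E)=\varnothing$.

Suppose infinitely many rows meet $U$. Then there are distinct letters $a_n$ converging to some $e'\in E$, and letters $b_n\in R_{a_n}\cap U$. Lemma 2(2) gives $\sigma(e')\in\overline U$, a contradiction.

So only finitely many rows meet $U$. The Boolean algebra $\{U\cap U':U'\in\mathcal R\}$ is then finite modulo finite sets. Hence the neighbourhood $\overline U\cap E$ of $e$ is finite, and $e$ is isolated in $E$.

### (ii)⇒(iii)

We build a tree whose edges approximate $\tau$. We then add sparse infinite rows that encode the topology of $Z$.

**Clopen sets.** Embed $Z$ in $\{0,1\}^{\mathbb N}$ with a standard metric $d$. List without repetition the non-empty intersections of $Z$ with prefix cylinders, as $Y_0=Z,Y_1,Y_2,\dots$. These sets generate the clopen algebra of $Z$. The list may be finite. If it is infinite, then
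$$\operatorname{diam}Y_j\to0\qquad\text{and}\qquad\operatorname{dist}(Y_j,\tau Z)\to0.\tag{9}$$
The first limit holds because there are finitely many prefixes of each length. For the second, let $\eta>0$. By (ii), the compact set $\{z:d(z,\tau Z)\ge\eta\}$ consists of isolated points. It is therefore finite, and contains only finitely many of the $Y_j$.

**Parameters.** If $h<\infty$, put
$$m_n=\lceil e^{hn}/n^2\rceil\quad(n\ge1),\qquad r_n=(2-2^{-n})e^{-hn}\quad(n\ge-1).$$
Then $r_{-1}=0$ and $\sum_nm_nr_n<\infty$. Also $e^hr_j-r_{j-1}=2^{-j}e^{-h(j-1)}>0$ for $j\geq 0$. For each $j\ge0$, choose an integer $N_j>j$ with
$$\sum_{n\ge N_j}m_nr_n\le e^hr_j-r_{j-1}.\tag{10}$$
If $h=\infty$, put $m_n=n^n$ and $N_j=j+1$. In both cases $m_n\to\infty$ and $\frac1n\log m_n\to h$.

**Vertices.** The alphabet is a disjoint union of *levels* $V_0,V_1,\dots$, with $|V_n|=1$ for $n<N_0$ and $|V_n|=m_n$ for $n\ge N_0$. Write $V_0=\{o\}$.

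Fix a dense sequence $(z_i)$ in $Z$. Give the $i$-th vertex $v$ of each level the label $\ell(v)=z_i$. Then $\ell(V_n)$ is $\varepsilon_n$-dense in $Z$, for some sequence $\varepsilon_n\to0$.

**Edges.** There are two kinds.

- *Down edges.* For each $v\in V_n$ with $n\ge1$, choose $p(v)\in V_{n-1}$ with $d(\ell(p(v)),\tau\ell(v))\le\varepsilon_{n-1}$. Add the edge $v\to p(v)$.
- *Up edges.* For each $Y_j$ in the list, choose $v_j\in V_j$ minimizing $\operatorname{dist}(\tau\ell(v_j),Y_j)$. Add an edge $v_j\to u$ for every $u$ of level at least $N_j$ with $\ell(u)\in Y_j$.

In particular, $v_0=o$ has an edge to every vertex of level at least $N_0$. Let $A$ be the adjacency matrix.

**Basic properties.** Every vertex descends to $o$. From $o$ one reaches each vertex of level at least $N_0$ directly. Each lower level is a single vertex, which is visited on the way down. So $A$ is irreducible.

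The predecessors of a vertex in $V_n$ lie in $V_{n+1}\cup\{v_j:j<n\}$, so $A$ is column-finite. The row $R_o$ is cofinite, so $1\in\mathcal O_A$.

**Entropy.** For every $n\ge N_0$ there are at least $m_n$ loops of length $n+1$ at $o$. Hence $A$ is aperiodic and $h_G\ge h$.

If $h<\infty$, set $r(v)=r_j$ for $v\in V_j$. For such $v$, inequality (10) gives
$$\sum_{u\in R_v}r(u)\le r_{j-1}+\sum_{n\ge N_j}m_nr_n\le e^hr(v).$$
Iterating gives $A^n(o,o)\,r(o)\le e^{hn}r(o)$. So $h_G=h$.

**The space of empty words.** Modulo finite sets, the row of $v_j$ is $\ell^{-1}(Y_j)$, and every other row is empty. So $\mathcal R$ consists of the sets that differ by a finite set from $\ell^{-1}(Y)$ for some clopen $Y\subseteq Z$. If $Y\ne\varnothing$, then $\ell^{-1}(Y)$ is infinite.

Thus $\mathcal R$ modulo finite sets is isomorphic to the clopen algebra of $Z$. This identifies $E$ with $Z$. A sequence of letters $a_n$ converges in $K$ to $z\in Z$ exactly when it eventually leaves every finite set and $\ell(a_n)\to z$.

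**Extendability and dynamics.** We claim that
$$\sup_{b\in R_a}d(\ell(b),\tau\ell(a))\to0\quad\text{as the level of }a\text{ tends to }\infty.\tag{11}$$
For down edges this holds by construction. If the list $(Y_j)$ is finite, only finitely many vertices emit up edges. If it is infinite, the distance for an up edge from $v_j$ is at most
$$\operatorname{dist}(\tau\ell(v_j),Y_j)+\operatorname{diam}Y_j.$$
By uniform continuity, $\tau\ell(V_j)\to\tau Z$ in the Hausdorff metric. So this bound tends to zero, by (9) and the choice of $v_j$. This proves (11).

Now let $R_i$ be any row. It differs from some $\ell^{-1}(Y)$, with $Y$ clopen, by a finite set $F$. By column-finiteness, only finitely many letters have a successor in $F$. Also, two sufficiently close points of $Z$ lie either both in $Y$ or both outside it. By (11), for all but finitely many $a$ and all $b\in R_a$,
$$b\in R_i\iff\ell(b)\in Y\iff\tau\ell(a)\in Y.$$
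So condition (d) of Theorem A holds, with $W$ the whole alphabet and $U_i=\ell^{-1}(\tau^{-1}Y)$. Thus $A$ is extendable. Finally, Lemma 2(2) and (11) show that $\sigma$ acts on $E=Z$ as $\tau$. ∎

## 7. Proof of Corollary D

**Part 1.** Every ergodic measure on a countable compact system is carried by a periodic orbit. Hence $h_{\rm top}(\sigma|_{E_A})=0\le h_G$, and Theorem B gives $ht(\Theta)=h_G$.

Suppose $A$ is column-finite and each row is finite or cofinite. Then condition (d) holds with $U_i=\varnothing$ or $U_i=\mathbb N$, respectively. Also $\mathcal R$ is the finite–cofinite algebra, so $E_A$ is a single point.

**Part 2.** Let $A$ be the edge matrix of the graph. It is irreducible, row-finite and column-finite. The graph algebra is $\mathcal O_A$, its canonical map is $\Phi=\theta|_{\mathcal O_A}$, and its loop entropy is $h_G$.

Entropy on a non-unital algebra is defined using completely positive contractions in place of ucp maps. Restricting our approximations to $\mathcal O_A$ therefore gives $ht(\Phi)\le ht(\Theta)$, and $ht(\Theta)=h_G$ by Part 1. The reverse inequality $h_G\le ht(\Phi)$ is [JP1, Theorem 4.4].

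**Part 3.** Choose a surjective zero-dimensional system $(Z,\tau)$ of entropy $h'$. For $h'<\infty$, take the $\beta$-shift with $\beta=e^{h'}$. For $h'=\infty$, take the full shift whose alphabet is the Cantor set.

Theorem C gives an irreducible, aperiodic, extendable $A$ with $\mathcal O_A$ unital, $h_G=h$, and $(E_A,\sigma)$ conjugate to $(Z,\tau)$. By Theorem B, $ht(\Theta)=\max\{h,h'\}=h'$. ∎
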